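\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\FDP{\mathrm{FDP}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\bmu{\boldsymbol{\mu}}
\def\bSigma{\boldsymbol{\Sigma}}
\def\calH{\mathcal{H}}

\title{\bf A Short Proof of the Asymptotic Expansion of False Discovery Proportion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In large-scale multiple testing, weak dependence among the test statistics leaves the limit of the false discovery proportion (FDP) unchanged, but it can alter the variance considerably. For two-sided normal tests, Mei, Yu, and Jiang quantified this effect by showing that the FDP equals a constant plus a linear combination of the tests, up to a remainder that is negligible in mean square. Their proof rests on a long expansion of the joint moments of up to four tests. In this paper, we give a short proof that computes no joint moment of the tests. The remainder is exactly the linear term times a relative error in the number of rejections. Gaussian concentration shows that this error is small, and one application of the Cauchy--Schwarz inequality bounds the variance of the linear term from below. The argument yields the full theorem, shows that two of its three covariance conditions are unnecessary, and gives a rate of convergence.
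\end{abstract}

\section{Introduction}

Studies in genetics, neuroscience, and other fields often test a large number $p$ of hypotheses at once. If $R$ hypotheses are rejected and $V$ of them are true nulls, the false discovery proportion is
\[
\FDP = V/R,
\]
with $\FDP=0$ when $R=0$. Its expectation is the false discovery rate of \citet{bh1995}. How well this expectation describes an individual study depends on the variance of the FDP.

The effect of correlation on false discoveries has been examined by \citet{owen2005}, \citet{efron2007}, and \citet{sl2011}, among others. \citet{fan2012} showed that weakly dependent normal statistics give the same limiting FDP as independent ones. For one-sided tests with a common alternative mean, \citet{dr2011,dr2016} found limiting distributions of the FDP under conditions on the correlation matrix. More recently, \citet{sun2026} expanded the mean and the standard deviation of the limiting FDP of the Benjamini--Hochberg procedure in a factor model with small loadings.

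The work closest to ours is \citet{myj2022}. Their Theorem~1 linearizes the FDP in mean square, for two-sided tests whose alternative means may differ, and thereby identifies its asymptotic variance; \citet{mj2022} give a counterpart for $t$-tests. The original proof is the only one we know. It bounds the remainder by the fourth central moments of $V$ and $R$. To control these moments, it expands bivariate, trivariate, and four-variate normal probabilities in the correlations and follows the cancellations case by case, through five lemmas.

In this paper, we prove the theorem from an exact identity and two short lemmas. The identity shows that the remainder is a small multiple of the linear term whenever $R/p$ is near its mean. The first lemma shows that this fails with probability at most $2p^{-3}$. The second shows that the variance of the linear term is at least of order $p^{-2}$, so the exceptional event does not matter. The only outside tool is the classical concentration inequality for Lipschitz functions of independent normal variables, whose proof in a sufficient form takes a few lines and is included.

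\section{FDP Under Weak Dependence}

We adopt the framework of \citet{fan2012} and \citet{myj2022}. The test statistics satisfy
\begin{equation}\label{model}
(Z_1,\ldots,Z_p)^T\sim N(\bmu,\bSigma),\qquad \sigma_{jj}=1\quad (j=1,\ldots,p),
\end{equation}
where $\bmu=(\mu_1,\ldots,\mu_p)^T$ and $\bSigma=(\sigma_{ij})$ may change with $p$, and $\bSigma$ may be singular. The true nulls form the set $\calH_0=\{j:\mu_j=0\}$, of size $p_0$, and the other indices form $\calH_1$, of size $p_1$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

Fix $t\in(0,1)$ and put $z=|\Phi^{-1}(t/2)|>0$. The $j$th test is $t_j=1(|Z_j|>z)$. Let
\[
V=\sum_{j\in\calH_0}t_j,\qquad S=\sum_{j\in\calH_1}t_j,\qquad R=V+S,\qquad \bar V=V/p,\qquad \bar R=R/p,
\]
and let $\FDP(t)$ be the resulting false discovery proportion. Put $\xi_j=E(t_j)$ and $\bar\xi=p_1^{-1}\sum_{j\in\calH_1}\xi_j$. Among intervals of length $2z$, the centered one has the largest standard normal probability. Hence $\xi_j\ge t$ for every $j$, and $E(\bar R)\ge t$.

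We measure dependence by the average absolute correlation
\[
\rho_p=\frac1{p^2}\sum_{i,j}|\sigma_{ij}|\in[1/p,\,1].
\]
The statistics are called weakly dependent if
\begin{equation}\label{weak}
\sum_{i,j}|\sigma_{ij}|=O(p^{2-\delta})\quad\text{for some }\delta>0,
\end{equation}
that is, if $\rho_p=O(p^{-\delta})$. In this case the limit found by \citet{fan2012} is described by
\[
\theta=\frac{E(\bar V)}{E(\bar R)}=\frac{p_0t}{p_0t+p_1\bar\xi},
\]
which does not involve $\bSigma$. Our subject is the fluctuation of $\FDP(t)$ around $\theta$.

\section{Asymptotic Expansion and Variance of FDP}

This section states the results, and the supplementary materials at the end contain their complete proofs. Following \citet{myj2022}, define
\[
H(\mu)=(z+\mu)\phi(z+\mu)+(z-\mu)\phi(z-\mu).
\]
Expanding the two exponents gives
\begin{equation}\label{H}
H(\mu)=2\phi(z)e^{-\mu^2/2}\cosh(z\mu)\,\{z-\mu\tanh(z\mu)\}.
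\end{equation}
As $|\mu|$ grows, $\mu\tanh(z\mu)$ increases strictly from $0$ to $\infty$. Thus $H$ has exactly one positive root $\mu_t$, and $H(\mu)<0$ for $|\mu|>\mu_t$. This root lies in $(z,z+1)$ because $H(z)>0>H(z+1)$. Let $C_t^{\max}=\max_{|\mu|\le\mu_t}H(\mu)$.

\begin{theorem}\label{thm}
In model \eqref{model}, assume that $\rho_p\log p\to0$, as is the case under \eqref{weak}. Assume also that $\limsup_{p\to\infty}p_0t/(p_1\bar\xi)<2$ and that, for all large $p$,
\begin{equation}\label{cond}
\sum_{i\ne j;\,i,j\in\calH_0}\sigma_{ij}^2\ \ge\ \frac{C_t^{\max}}{z\phi(z)}\sum_{i\in\calH_1,\,j\in\calH_0,\,|\mu_i|\le\mu_t}\sigma_{ij}^2 .
\end{equation}
Write
\begin{equation}\label{expansion}
\FDP(t)=\frac{E(\bar V)}{E(\bar R)}+m+r,\qquad\text{where}\qquad
m=\frac{\bar V}{E(\bar R)}-\frac{E(\bar V)}{\{E(\bar R)\}^2}\,\bar R .
\end{equation}
Then $E(r^2)=o\{\Var(m)\}$. More precisely, there is a constant $K$ such that, for all large $p$,
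\begin{equation}\label{rate}
E(r^2)\le K(\rho_p\log p)^{1/2}\,\Var(m).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thm} contains Theorem~1 of \citet{myj2022}. That theorem concludes $E(r^2)=o\{\Var(m)\}$ from \eqref{weak}, \eqref{cond}, the bound $\limsup p_0t/(p_1\bar\xi)<1$, and two further conditions: for a constant $C>0$,
\[
\sum_{i\ne j;\,i,j\in\calH_0}\sigma_{ij}^2+p\ge C\sum_{i\ne j;\,i,j\in\calH_1}\sigma_{ij}^2,
\qquad
\sum_{i\ne j}\sigma_{ij}^4=o\Bigg(\sum_{i\ne j;\,i,j\in\calH_0}\sigma_{ij}^2+p_0\Bigg).
\]
Neither is needed here. The second one excludes, for example, the autoregressive correlations $\sigma_{ij}=a^{|i-j|}$ with fixed $0<|a|<1$.
\end{remark}

\begin{remark}
Condition \eqref{cond} cannot simply be deleted from Theorem~\ref{thm}. Let $p=3n$, and let the statistics be the triples $(Y_l,Y_l+a,Y_l+a)$, where $Y_1,\ldots,Y_n$ are independent $N(0,1)$ variables and $a>0$. Then $\rho_p=1/n$ and $p_0t/(p_1\bar\xi)\le1/2$. Fix $n$ and let $a\downarrow0$. Then $\theta\to1/3$ and $m=(V-\theta R)/E(R)\to0$ almost surely, so $\Var(m)\to0$ by bounded convergence. On the other hand, $E(r^2)\ge\theta^2P(R=0)\to(1-t)^n/9$. A sufficiently small $a=a_n$ therefore gives $E(r^2)>\Var(m)$ for every $n$.
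\end{remark}

The expansion determines the asymptotic variance of the FDP.

\begin{corollary}\label{cor}
If the assumptions of Theorem~\ref{thm} hold and $p_0\ge1$, then $\Var\{\FDP(t)\}/\Var(m)\to1$, where
\begin{equation}\label{variance}
\Var(m)=\frac{p_1^2\bar\xi^2\,\Var(V)-2p_0p_1t\bar\xi\,\Cov(V,S)+p_0^2t^2\,\Var(S)}{(p_0t+p_1\bar\xi)^4}.
\end{equation}
\end{corollary}

Separating the variances of the individual tests from their covariances in \eqref{variance} gives the two terms $V_1(t)$ and $V_2(t)$ in Corollary~1 of \citet{myj2022}, with one adjustment. The factor $p_1\bar\xi(1-\bar\xi)$ in their $V_1(t)$ should be read as $\sum_{j\in\calH_1}\xi_j(1-\xi_j)$; the two agree when all alternatives have equal power.

\section{Discussion}

The proof is short because it compares the remainder with the linear term pointwise, before taking expectations. The variance of the linear term then only has to dominate the probability of a rare event. A crude lower bound is enough for that, and there is no need to match the orders of second and fourth moments.

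The argument also separates the roles of the assumptions. Inequality \eqref{master} below holds for every $\bmu$ and every correlation matrix $\bSigma$. Condition \eqref{cond} and the bound on $p_0t/(p_1\bar\xi)$ serve only to keep $\Var(m)$ from being too small, and any assumption giving $\Var(m)\ge p^{-k}$ for a fixed $k$ could replace them.

We have kept $t$ fixed, and we do not claim that the rate in \eqref{rate} is optimal. It would be interesting to know whether the same approach shortens the analysis of dependent $t$-tests in \citet{mj2022}.

\bigskip
\begin{center}
{\large SUPPLEMENTARY MATERIALS}
\end{center}
\appendix

\section{Review of Gaussian Concentration}

Let $G\sim N(0,I_p)$, and let $F:\mathbb R^p\to\mathbb R$ be $L$-Lipschitz for the Euclidean norm $\|\cdot\|$. The Gaussian concentration inequality \citep[Theorem~5.6]{blm2013} states that
\begin{equation}\label{gauss}
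P\{F(G)-EF(G)\ge x\}\le \exp\{-x^2/(2L^2)\},\qquad x>0.
\end{equation}

The constant $1/2$ in the exponent affects only the numerical constants below. For completeness, we recall the proof of Maurey and Pisier \citep{pisier1986}, which gives $2/\pi^2$ in its place. By mollification we may take $F$ smooth. Let $G'$ be an independent copy of $G$ and put $G_s=G\sin s+G'\cos s$. For each $s$, the vector $G_s$ and its derivative $\dot G_s$ are independent and standard normal. Since $F(G)-F(G')=\int_0^{\pi/2}\nabla F(G_s)^T\dot G_s\,ds$, two applications of Jensen's inequality give
\[
Ee^{\lambda\{F(G)-EF(G)\}}\le\frac2\pi\int_0^{\pi/2}E\exp\Big\{\frac{\pi\lambda}2\nabla F(G_s)^T\dot G_s\Big\}\,ds\le e^{\pi^2\lambda^2L^2/8}.
\]
Markov's inequality with $\lambda=4x/(\pi L)^2$ finishes the argument.

\section{Lemmas}

The first lemma controls the number of rejections. It uses the standard device of replacing an indicator by a Lipschitz function; see \citet{bg2010} for related concentration bounds on empirical distribution functions of dependent variables.

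\begin{lemma}\label{lem-tail}
In model \eqref{model}, for every $\varepsilon>0$,
\[
P\{|\bar R-E(\bar R)|>2\varepsilon\}\le2\exp\{-\varepsilon^4/(2\rho_p)\}.
\]
\end{lemma}

\begin{proof}
Let $A$ be either $[-z,z]$ or its complement, and put $f(x)=\max\{0,\,1-\mathrm{dist}(x,A)/\varepsilon\}$. This function is $(1/\varepsilon)$-Lipschitz, satisfies $1_A\le f\le1$, and equals $1_A$ outside two intervals of length $\varepsilon$. As $\phi\le1/2$, we have $Ef(Z_i)\le P(Z_i\in A)+\varepsilon$.

Represent the statistics as $\bmu+\bSigma^{1/2}G$, and let $F(y)=p^{-1}\sum_if\{\mu_i+(\bSigma^{1/2}y)_i\}$. Then
\begin{equation}\label{smooth}
\frac1p\sum_{i=1}^p\{1_A(Z_i)-P(Z_i\in A)\}\le F(G)-EF(G)+\varepsilon .
\end{equation}
Given $y,h\in\mathbb R^p$, let $u\in\{-1,1\}^p$ be a vector of signs of $\bSigma^{1/2}h$. We have
\[
|F(y+h)-F(y)|\le\frac{u^T\bSigma^{1/2}h}{p\varepsilon}\le\frac{(u^T\bSigma u)^{1/2}\|h\|}{p\varepsilon}\le\frac{\rho_p^{1/2}}{\varepsilon}\|h\| .
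\]
By \eqref{gauss}, the left side of \eqref{smooth} exceeds $2\varepsilon$ with probability at most $\exp\{-\varepsilon^4/(2\rho_p)\}$. For the two choices of $A$, that left side is $E(\bar R)-\bar R$ and $\bar R-E(\bar R)$.
\end{proof}

The second lemma bounds $\Var(m)$ from below by correlating $m$ with the sum of squares of the null statistics. After centering and scaling, this sum corresponds to the dispersion variate of \citet{efron2007}. Identity \eqref{mehler} below is the second-order case of Mehler's formula, which is used for rejection counts by \citet{sl2011}, \citet{dr2016}, and \citet{sun2026}. The idea of controlling the null--alternative terms through the sign of $H$ and \eqref{cond} is due to \citet{myj2022}.

\begin{lemma}\label{lem-var}
In model \eqref{model}, suppose that $p_0\ge1$, $\theta\le2/3$, and \eqref{cond} holds. Let $N=\sum_{i,j\in\calH_0}\sigma_{ij}^2$, so that $N\ge p_0\ge1$. Then
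\[
\Var(m)\ge\frac{(2-3\theta)^2z^2\phi^2(z)}{2}\cdot\frac{N}{p^2}.
\]
\end{lemma}

\begin{proof}
Put $X_i=Z_i-\mu_i$ and $Q=\sum_{j\in\calH_0}(X_j^2-1)$. Given $X_i$, the variable $X_j$ has mean $\sigma_{ij}X_i$ and variance $1-\sigma_{ij}^2$, so $E(X_j^2-1\mid X_i)=\sigma_{ij}^2(X_i^2-1)$. Hence, whenever $g(X_i)$ is square integrable,
\begin{equation}\label{mehler}
\Cov\{g(X_i),Q\}=E\{g(X_i)(X_i^2-1)\}\sum_{j\in\calH_0}\sigma_{ij}^2 .
\end{equation}
Taking $g(x)=x^2-1$ and summing over $i\in\calH_0$ gives $\Var(Q)=2N$.

Next take $g(X_i)=t_i$. Since $-x\phi(x)$ is an antiderivative of $(x^2-1)\phi(x)$, integration over $\{x:|x+\mu_i|>z\}$ gives $E\{t_i(X_i^2-1)\}=H(\mu_i)$. Therefore
\[
\Cov(V,Q)=H(0)N=2z\phi(z)N,\qquad
\Cov(S,Q)=\sum_{i\in\calH_1,\,j\in\calH_0}H(\mu_i)\sigma_{ij}^2\le z\phi(z)N .
\]
The inequality follows from \eqref{cond}, because $H\le C_t^{\max}$ on $[-\mu_t,\mu_t]$ and, by \eqref{H}, $H<0$ elsewhere.

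For $W=V-\theta R=(1-\theta)V-\theta S$, we obtain $\Cov(W,Q)\ge(2-3\theta)z\phi(z)N\ge0$. By the Cauchy--Schwarz inequality,
\[
\Var(W)\ge\frac{\{\Cov(W,Q)\}^2}{\Var(Q)}\ge\frac{(2-3\theta)^2z^2\phi^2(z)}2\,N .
\]
The claim follows because $m=W/E(R)$ and $E(R)\le p$.
\end{proof}

\section{Proof of Theorem \ref{thm} and Corollary \ref{cor}}

If $p_0=0$, then $m=r=0$ and \eqref{rate} is trivial, so let $p_0\ge1$. The relation $\bar V=\FDP(t)\bar R$ holds even when $R=0$. Substituting it in \eqref{expansion} gives the exact identities
\begin{equation}\label{identity}
m=\{\FDP(t)-\theta\}\frac{\bar R}{E(\bar R)},\qquad
r=\{\FDP(t)-\theta\}\frac{E(\bar R)-\bar R}{E(\bar R)},
\end{equation}
which are the usual algebra of a ratio estimator. Since $\FDP(t)$, $\theta$, and $\bar R$ lie in $[0,1]$ and $E(\bar R)\ge t$, we always have $|r|\le1/t$.

Let $0<\varepsilon\le t/4$. On the event $|\bar R-E(\bar R)|\le2\varepsilon$ we have $\bar R\ge t/2$, and \eqref{identity} yields
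\[
|r|=|m|\,\frac{|E(\bar R)-\bar R|}{\bar R}\le\frac{4\varepsilon}{t}\,|m| .
\]
As $E(m)=0$, these two bounds and Lemma~\ref{lem-tail} imply
\begin{equation}\label{master}
E(r^2)\le\frac{16\varepsilon^2}{t^2}\,\Var(m)+\frac2{t^2}\exp\Big(-\frac{\varepsilon^4}{2\rho_p}\Big).
\end{equation}
Choose $\varepsilon=(6\rho_p\log p)^{1/4}$. This is at most $t/4$ for large $p$, and it makes the exponential equal to $p^{-3}$.

Because $p_0t/(p_1\bar\xi)=\theta/(1-\theta)$, our assumption on this ratio says that $\limsup\theta<2/3$. By Lemma~\ref{lem-var}, there is thus a constant $c>0$ with $\Var(m)\ge cp^{-2}$ for all large $p$. Dividing \eqref{master} by $\Var(m)$, we get
\[
\frac{E(r^2)}{\Var(m)}\le\frac{16(6\rho_p\log p)^{1/2}}{t^2}+\frac{2}{ct^2p}.
\]
Since $1/p\le\rho_p\le\rho_p^{1/2}$, this proves \eqref{rate} and Theorem~\ref{thm}.

For Corollary~\ref{cor}, the triangle inequality for standard deviations gives
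\[
\Big|\sqrt{\Var\{\FDP(t)\}}-\sqrt{\Var(m)}\Big|\le\sqrt{E(r^2)}=o\Big\{\sqrt{\Var(m)}\Big\}.
\]
Formula \eqref{variance} follows from $m=(p_1\bar\xi\,V-p_0t\,S)/(p_0t+p_1\bar\xi)^2$. \qed

\begin{thebibliography}{99}

\bibitem[Benjamini and Hochberg(1995)]{bh1995}
Benjamini, Y. and Hochberg, Y. (1995), ``Controlling the false discovery rate: a practical and powerful approach to multiple testing,'' \emph{Journal of the Royal Statistical Society, Series B}, 57, 289--300.

\bibitem[Bobkov and G\"otze(2010)]{bg2010}
Bobkov, S. G. and G\"otze, F. (2010), ``Concentration of empirical distribution functions with applications to non-i.i.d. models,'' \emph{Bernoulli}, 16, 1385--1414.

\bibitem[Boucheron et~al.(2013)]{blm2013}
Boucheron, S., Lugosi, G., and Massart, P. (2013), \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press.

\bibitem[Delattre and Roquain(2011)]{dr2011}
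Delattre, S. and Roquain, E. (2011), ``On the false discovery proportion convergence under Gaussian equi-correlation,'' \emph{Statistics \& Probability Letters}, 81, 111--115.

\bibitem[Delattre and Roquain(2016)]{dr2016}
Delattre, S. and Roquain, E. (2016), ``On empirical distribution function of high-dimensional Gaussian vector components with an application to multiple testing,'' \emph{Bernoulli}, 22, 302--324.

\bibitem[Efron(2007)]{efron2007}
Efron, B. (2007), ``Correlation and large-scale simultaneous significance testing,'' \emph{Journal of the American Statistical Association}, 102, 93--103.

\bibitem[Fan et~al.(2012)]{fan2012}
Fan, J., Han, X., and Gu, W. (2012), ``Estimating false discovery proportion under arbitrary covariance dependence,'' \emph{Journal of the American Statistical Association}, 107, 1019--1035.

\bibitem[Mei and Jiang(2022)]{mj2022}
Mei, M. and Jiang, Y. (2022), ``Asymptotic uncertainty of false discovery proportion for dependent $t$-tests,'' arXiv:2207.01619.

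\bibitem[Mei et~al.(2022)]{myj2022}
Mei, M., Yu, T., and Jiang, Y. (2022), ``Asymptotic uncertainty of false discovery proportion,'' arXiv:2207.00926.

\bibitem[Owen(2005)]{owen2005}
Owen, A. B. (2005), ``Variance of the number of false discoveries,'' \emph{Journal of the Royal Statistical Society, Series B}, 67, 411--426.

\bibitem[Pisier(1986)]{pisier1986}
Pisier, G. (1986), ``Probabilistic methods in the geometry of Banach spaces,'' in \emph{Probability and Analysis}, Lecture Notes in Mathematics 1206, Springer, 167--241.

\bibitem[Schwartzman and Lin(2011)]{sl2011}
Schwartzman, A. and Lin, X. (2011), ``The effect of correlation in false discovery rate estimation,'' \emph{Biometrika}, 98, 199--214.

\bibitem[Sun(2026)]{sun2026}
Sun, L. (2026), ``Why the Benjamini--Hochberg procedure tolerates correlated noise, and when it does not,'' arXiv:2611.35461.

\end{thebibliography}

\end{document}
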